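\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recollect}[thm]{Recollections}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{defnIntro}{Definition}
\newtheorem*{question}{Question}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\sC}{\mathcal C}
\newcommand{\sH}{\mathcal H}
\newcommand{\spc}{\mathcal S}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\uD}{\underline{\mathcal D}}
\newcommand{\uA}{\underline{\mathcal A}}
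\newcommand{\uR}{\underline{\mathcal R}}
\newcommand{\uS}{\underline{\mathcal S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\PSh}{\underline{\mathrm{PSh}}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Si}{\Sigma^\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{Parametrised stability:\\ spheres, norms, and cyclic descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the atomic orbital categories $\T$ for which Nardin's $\T$--category of spectra admits distributive norms. Among those over which the spheres of Hilman and Linskens are defined, we also determine the ones for which parametrised stability is equivalent to the invertibility of these spheres. Both properties already fail for a category with two objects. Along the way we show, with no bound on the length of $\T$, that inverting the spheres forces semiadditivity if and only if every monomorphism in $\T$ is invertible.
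\end{abstract}

\tableofcontents

\section{Introduction}

Genuine spectra for a finite group can be constructed by inverting representation spheres, or by forcing finite indexed coproducts to agree with indexed products. Nardin \cite{Nar16} carried out the second construction over an arbitrary atomic orbital category $\T$, obtaining the notion of $\T$--stability and the universal presentable $\T$--stable category $\uSp$. Hilman and Linskens \cite{HL} supplied a version of the first. They attach a suspension functor $\Sigma^w$ to each map $w$ of finite $\T$--sets, and call a pointed $\T$--category \textit{spherically invertible} if all of these are equivalences.

Their comparison of the two notions assumes that $\T$ is locally short, i.e.\ that its slices have finite length. It asserts that spherical invertibility implies $\T$--semiadditivity \cite[Thm.~B]{HL}, and that it is equivalent to $\T$--stability if moreover $\uSp$ admits a $\T$--distributive symmetric monoidal structure \cite[Thm.~C]{HL}. We abbreviate the last condition by saying that $\uSp$ \textit{admits norms}. The existence of norms was claimed for all $\T$ in \cite{Nar17} and is listed as open in \cite{HL}. More recently, Hilman, Juran and Stewart \cite{HJS} constructed norms on presentable $\T$--categories and on the category obtained by inverting the spheres. They leave open whether the latter agrees with $\uSp$ and whether $\uSp$ admits norms, and they expect a negative answer in general.

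\begin{question}
For which $\T$ does $\uSp$ admit norms? For which $\T$ is $\T$--stability equivalent to spherical invertibility?
\end{question}

In this article we answer both questions by necessary and sufficient conditions on $\T$.

\paragraph{Spheres and semiadditivity}
We say that $\T$ has \textit{amalgamation} if the pullback in $\Fin_\T$ of any two maps $W\to V\leftarrow U$ in $\T$ is nonempty. This is exactly the condition under which the punctured cubes used to define $\Sigma^w$ are parametrised categories (Observation~\ref{obs:punctured}). It is thus implicit in \cite{HL}, and we assume it whenever we discuss spheres.

\begin{alphThm}[cf.\ Theorem~\ref{thm:wirthmuller} and Proposition~\ref{prop:mono}]\label{thm:A}
Let $\T$ be an atomic orbital category with amalgamation, and let $\uC$ be a pointed, parametrised bicomplete $\T$--category on which all $\Sigma^w$ are fully faithful. Then $\uC$ is $\T$--semiadditive if and only if the canonical map $j_!\to j_*$ is an equivalence for every monomorphism $j$ in $\T$.

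Moreover, all spherically invertible presentable $\T$--categories are $\T$--semiadditive if and only if every monomorphism in $\T$ is an equivalence.
\end{alphThm}

This removes local shortness from \cite[Thm.~B]{HL}, as well as the hypothesis on sequential colimits in the sharper form of that theorem. For instance, it applies to the category $\Epi$ of all nonempty finite sets and surjections. It also shows that a hypothesis on monomorphisms has to be added to \cite[Thms.~B and~C]{HL}, which as stated fail for $\T=\Delta^1$ (Example~\ref{ex:interval}).

\paragraph{Cyclic descent and norms}
For $W\to V$ in $\Fin_\T$ and $U\to V$ in $\T$, write $W_U$ for the set of orbits of $W\times_VU$. We say that $\T$ has \textit{finite degree} if, for each $W\to V$, the cardinality of $W_U$ is bounded independently of $U$. Given $Y\to W\xrightarrow{w}V$ in $\Fin_\T$, the dependent product $w_*Y$ is the presheaf $U\mapsto\Hom_W(W\times_VU,Y)$ on $\T_{/V}$. It need not be a finite $\T$--set, and the following notion measures how close it is to one.

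\begin{defnIntro}
A \textit{cyclic pair} in $\T_{/V}$ is a map $q\colon U\to U'$ together with a cyclic subgroup $\Gamma\leq\Aut_V(U)$ such that $qg=q$ for all $g\in\Gamma$. A presheaf of sets $K$ \textit{descends} along it if $K(U')\to K(U)^\Gamma$ is a bijection. A presheaf of finite sets $K$ on $\T_{/V}$ is \textit{tame} if there is a finite $\T$--set $X$ over $V$, called a \textit{witness}, such that $K$ descends along every cyclic pair along which $\Hom_V(-,X)$ does.
\end{defnIntro}

When $\T_{/V}$ has finitely many isomorphism classes, tameness just says that $K$ turns quotients by cyclic groups into fixed points. Our main technical result, Theorem~\ref{thm:compact}, is that in finite degree $K$ is tame if and only if its suspension spectrum is compact. From it we deduce the following.

\begin{alphThm}[cf.\ Theorem~\ref{thm:norms}]\label{thm:B}
Let $\T$ be any atomic orbital category. Then $\uSp$ admits norms if and only if $\T$ has finite degree and all dependent products $w_*Y$ of finite $\T$--sets are tame.
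\end{alphThm}

For example, there are no norms when $\T$ is the full subcategory of the orbit category of $C_4$ on $C_4/e$ and $C_4/C_4$. Nor are there any over the category $\Epi_d$ of sets of size at most $d$, for $d\geq3$, whose spectral Mackey functors model $d$--excisive functors \cite{BHK}.

\paragraph{Stability}
For a profinite group $G$ and a set $\sH$ of open subgroups, let $\mathcal O_{G,\sH}$ be the category of the $G$--sets $G/H$ with $H\in\sH$. We call $\sH$ \textit{admissible} if:
\begin{enumerate}[label=(H\arabic*)]
\item $\sH$ contains $G$ and is closed under conjugation and finite intersections;
\item if $H\in\sH$ is normal in $P\leq G$ and $P/H$ is cyclic, then $P\in\sH$;
\item for each open $L\leq G$, the poset $\{H\in\sH: H\leq L\}$ is nonempty and has finitely many maximal elements.
\end{enumerate}

\begin{alphThm}[cf.\ Theorem~\ref{thm:classification}]\label{thm:C}
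For an atomic orbital category $\T$ with amalgamation, the following are equivalent:
\begin{enumerate}
\item a pointed presentable $\T$--category is $\T$--stable if and only if it is spherically invertible;
\item $\uSp$ admits norms and every monomorphism in $\T$ is an equivalence;
\item every slice $\T_{/V}$ is equivalent to $\mathcal O_{G,\sH}$ for a profinite group $G$ and an admissible $\sH$.
\end{enumerate}
\end{alphThm}

If $\T$ is locally short, the groups in (3) are finite and (H3) just says that $\sH$ contains the trivial subgroup. If $G$ is prosolvable, an admissible $\sH$ contains every open subgroup. So the equivalence in (1) holds essentially only in equivariant homotopy theory, although nonsolvable groups provide examples other than orbit categories.

\paragraph{Relation to earlier work}
The proof of Theorem~\ref{thm:A} adapts the classical collapse map argument for Wirthm\"uller's isomorphism \cite{Wir}. The link between dualisability and semiadditivity used in Corollary~\ref{cor:dualisable} was studied by Campion \cite{Cam} and Cnossen \cite{Cno}. The compactness criterion uses Smith theory in one direction. In the other it uses a weighting in the sense of Leinster \cite{Lei}, whose integrality is a form of the congruences of Dress \cite{Dre} and Yoshida \cite{Yos}. The idea of obtaining norms from idempotence is due to \cite{Nar17,HJS}. The existence half of Theorem~\ref{thm:B}, and hence the existence of norms in Theorem~\ref{thm:C}, relies on the results of \cite{HJS} stated in Recollections~\ref{rec:HJS}. Nothing else below depends on that paper.

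\paragraph{Structural overview}
Theorem~\ref{thm:A} is proved in \S\ref{sec:semiadditivity}. In \S\ref{sec:compact} we characterise the presheaves with compact suspension spectrum. We apply this in \S\ref{sec:stability} to prove Theorems~\ref{thm:B} and~\ref{thm:C}, and we close with examples.

\subsection{Prerequisites and conventions}
Categories are $\infty$--categories, and we use the parametrised language of \cite{Nar16,Sha,HL}. Throughout, $\T$ is atomic orbital: its finite coproduct completion $\Fin_\T$ has pullbacks, and every map in $\T$ with a retraction is an equivalence. Objects of $\T$ are called orbits, and the letters $U,V,Z$ always denote orbits. Once $V$ is fixed, we write $\F=(\Fin_\T)_{/V}$ and form products, $\Hom$ and $\Aut$ in $\F$. We write $\spc(V)$ for the presheaves of spaces on $\T_{/V}$, and $\mathbf n$ for the constant presheaf $\{1,\dots,n\}$, so that $(w_*\mathbf n)(U)=\mathbf n^{W_U}$. The functor $\Sigma^w$ is only considered when the source of $w$ is nonempty. A normed structure on $\uSp$ is understood to have the sphere spectrum as its unit.

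\section{Spheres and semiadditivity}\label{sec:semiadditivity}

We describe the spheres as one--point compactifications in \S\ref{sub:spheres} and give a criterion for semiadditivity in \S\ref{sub:duality}. In \S\ref{sub:collapse} we verify it by means of a collapse map.

\subsection{Orbits and spheres}\label{sub:spheres}

We begin with some standard facts about the category $\F$ of finite $\T$--sets over a fixed $V$.

\begin{lem}\label{lem:orbits}
The category $\F$ is an ordinary category, and $|\Hom(U,X)|\leq|X_U|$. Its diagonal maps are summand inclusions, so pullbacks are summands of products. Every map between orbits is an epimorphism, and every endomorphism of an orbit is invertible.
\end{lem}
\begin{proof}
By atomicity, a map out of an orbit which has a retraction is an equivalence onto a summand. This gives the claim about diagonals, and identifies maps $U\to X$ with the orbits of $X\times U$ that project isomorphically to $U$. The equaliser of two maps out of $U$ is a summand of $U$, hence is all of $U$ as soon as it is nonempty. So maps between orbits are epimorphisms. Finally, some power of any endomorphism is idempotent, and an idempotent epimorphism is the identity.
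\end{proof}

In particular, the existence of a map defines a partial order on isomorphism classes of orbits over $V$.

\begin{obs}\label{obs:punctured}
The cube $w_*\underline\Delta^1$ sends $U$ to the poset of subsets of $W_U$, and $U'\to U$ acts by taking preimages along $W_{U'}\to W_U$. The fibre of this map over an orbit $Z$ is the set of orbits of $Z\times_UU'$. If $\T$ has amalgamation, the map is therefore surjective, and both proper and nonempty subsets are preserved by restriction. If instead $W\times_VU=\varnothing$ for orbits $W,U$, then the initial vertex over $V$ restricts to the final vertex over $U$, so the punctured cubes do not form a $\T_{/V}$--category. This happens in $\Epi_3$, for two surjections $\mathbf 3\to\mathbf 2$ with fibres of sizes $(2,1)$ and $(1,2)$.
\end{obs}

\begin{recollect}\label{rec:wirthmuller}
Let $\uC$ be pointed and parametrised bicomplete. Setting $\sC(B)=\lim_{U\to B}\sC(U)$ extends it to presheaves on $\T$, and every map $f$ of presheaves has adjoints $f_!\dashv f^*\dashv f_*$ satisfying base change. Suppose that the diagonal of $f$ is a summand inclusion. Then the identity is a summand of $f^*f_!$, and the projection $f^*f_!\to\id$ is adjoint to the \textit{Wirthm\"uller map} $\Nm_f\colon f_!\to f_*$. These maps are compatible with base change and composition \cite[\S4.2]{HoL}. By definition, $\uC$ is $\T$--semiadditive if $\Nm_w$ is an equivalence for all $w$ in $\Fin_\T$.

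The category $\sC(V)$ is a module over $(\spc_*(V),\wedge)$, with $D_+\wedge X=d_!d^*X$ for $d\colon D\to V$. Under the embedding $X\mapsto\underline{\mathrm{Map}}_*(X,-)$, this action becomes pointwise cotensoring.
\end{recollect}

\begin{cons}[Permutation spheres]
Suppose $\T$ has amalgamation, and give $\mathbb R^{W_U}$ the maximum norm. The restrictions $\mathbb R^{W_U}\to\mathbb R^{W_{U'}}$ are linear isometric embeddings. Hence the one--point compactifications form a pointed presheaf
\[S^W\in\spc_*(V),\qquad S^W(U)=(\mathbb R^{W_U})^+\cong(S^1)^{\wedge W_U}.\]
We have $S^{W\sqcup W'}\simeq S^W\wedge S^{W'}$ and $S^V=S^1$, and $S^W$ is compatible with base change.
\end{cons}

\begin{lem}\label{lem:spheres}
For $w\colon W\to V$, the functor $S^W\wedge-$ is equivalent to $\Sigma^{w_+}$, where $w_+\colon W\sqcup V\to V$. If $W\neq\varnothing$, it is also equivalent to $\Sigma\Sigma^w$. Thus $\uC$ is spherically invertible if and only if all $S^W$ act invertibly.
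\end{lem}
\begin{proof}
Let $Q(U)$ be the poset of proper nonempty subsets of $W_U$. By definition \cite[\S3.2]{HL}, $\Sigma^wX$ is the colimit of the $Q^\triangleleft$--indexed diagram which is $X$ at the cone point and zero on $Q$. This is the cofibre of $|Q|_+\wedge X\to X$, that is, the smash product of $X$ with the unreduced suspension $S^w$ of $|Q|$.

Characteristic functions naturally identify $|Q(U)|$ with the set of $x\in\mathbb R^{W_U}$ having minimum $0$ and maximum $1$. So $S^w(U)$ is the one--point compactification of $\{x:\min x=0\}$. The homeomorphism $x\mapsto(\min x,x-\min x)$ gives $S^W\cong S^1\wedge S^w$. Subtracting the coordinate indexed by $V$ gives $S^{w_+}\cong S^W$.
\end{proof}

\subsection{A duality criterion}\label{sub:duality}

Let $d\colon D\to V$ be a presheaf of sets on $\T_{/V}$ with injective restriction maps, so that its diagonal is a summand inclusion. Then $A=D_+$ carries a diagonal $\Delta\colon A\to A\otimes A$, a projection $\mu\colon A\otimes A\to A$ onto the diagonal summand, and a counit $\epsilon\colon A\to\unit$. We use the same notation for their images under a symmetric monoidal functor.

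\begin{lem}\label{lem:duality}
Let $\uC$ be pointed and parametrised bicomplete. Suppose that $\spc_*(V)$ acts on $\sC(V)$ through a symmetric monoidal functor $\spc_*(V)\to\mathcal M$. Let $S\in\mathcal M$ act fully faithfully, and let $t\colon S\to S\otimes A$ satisfy $(S\otimes\mu)(t\otimes A)\simeq\id$. Then $\Nm_d$ is an equivalence.
\end{lem}
\begin{proof}
We work in homotopy categories. Put $e=\epsilon\mu$ and $c=(S\otimes\Delta)t\colon S\to S\otimes A\otimes A$. Since $(A\otimes e)(\Delta\otimes A)=\mu$, the hypothesis gives
\[(S\otimes A\otimes e)(c\otimes A)=\id_{S\otimes A}.\]
Both $c$ and $e$ are invariant under exchanging the two copies of $A$, so the other zigzag composite is also the identity. By full faithfulness there is a unique natural map $\eta_X\colon X\to A\otimes A\otimes X$ with $S\otimes\eta_X=c\otimes X$. The maps $\eta$ and $e$ satisfy the triangle identities after applying $S\otimes-$, and hence before. So $e$ exhibits $d_!d^*=A\otimes-$ as its own right adjoint.

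Under $d_!d^*\dashv d_*d^*$, the map $e\otimes X$ is adjoint to $\Nm_d\colon d_!d^*X\to d_*d^*X$, which is therefore an equivalence. This suffices, since every $Y\in\sC(D)$ is a retract of $d^*d_!Y$.
\end{proof}

\begin{cor}\label{cor:dualisable}
Let $\uC$ be a presentably symmetric monoidal $\T$--category such that $w_!\unit$ is dualisable for all $w\colon W\to V$ in $\Fin_\T$. Then $\uC$ is $\T$--semiadditive.
\end{cor}
\begin{proof}
The initial object of $\sC(V)$ is dualisable, so tensoring with it preserves the final object. Hence $\uC$ is pointed. Take $\mathcal M=\sC(V)$, $D=W$ and $S=\unit$, and let $t\colon\unit\to A$ be the partial trace of $\Delta\colon\unit\otimes A\to A\otimes A$. Writing $\tau$ for the symmetry, $\mu(t\otimes A)=\mu(A\otimes t)$ is the partial trace over the last factor of
\[(\mu\otimes A)(A\otimes\Delta)=(\mu\otimes A)(A\otimes\tau)(\Delta\otimes A).\]
This identity already holds in presheaves of pointed sets. The partial trace of $\tau$ is the identity, so that of the right side is $\mu\Delta=\id$. Now apply Lemma~\ref{lem:duality}.
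\end{proof}

\subsection{The collapse map}\label{sub:collapse}

In this subsection $\T$ has amalgamation. A subobject of an orbit is then empty or an orbit, since two distinct orbits in it would have empty pullback.

\begin{thm}\label{thm:wirthmuller}
Let $\uC$ be pointed and parametrised bicomplete, and suppose that $\Nm_j$ is an equivalence for every monomorphism $j$ in $\T$. Let $w\colon W\to V$ be a map in $\Fin_\T$. If $S^W\wedge-$ is fully faithful on $\sC(V)$, then $\Nm_w$ is an equivalence.
\end{thm}
\begin{proof}
Let $D(U)\subseteq W_U$ consist of the orbits $Z$ for which $Z\to U$ is a monomorphism. For $U'\to U$ and $Z\in W_U$, we claim that
\begin{equation}\label{eq:D}
Z\in D(U)\iff Z\times_UU'\text{ is a single orbit and belongs to }D(U').
\end{equation}
The forward direction is the remark preceding the theorem. Conversely, if $Z\times_UU'\to U'$ is a monomorphism, then the complement of the diagonal in $Z\times_UZ$ becomes empty over $U'$, and so it is empty.

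Thus $D$ is a presheaf with injective restriction maps. Taking graphs factors $w$ as $W\xrightarrow{i}D\xrightarrow{d}V$. The pullback of $i$ along the map $U\to D$ classifying $Z$ is the monomorphism $Z\to U$. So $\Nm_i$ is an equivalence by base change, and it remains to treat $d$.

Write $e_Z\in\mathbb R^{W_U}$ for the basis vector of $Z$. For $s\in[0,1]$, put $\phi_s(y)=y/(1-2s\|y\|)$ if $2s\|y\|<1$, and $\phi_s(y)=\infty$ otherwise. The open balls of radius $\frac12$ around the $e_Z$ are disjoint, so we may define
\[t_U\colon S^W(U)\to S^W(U)\wedge D(U)_+\]
by $t_U(x)=\phi_1(x-e_Z)\wedge Z$ if $\|x-e_Z\|<\frac12$ for some $Z\in D(U)$, and by the basepoint otherwise.

We check naturality along $U'\to U$. Restriction is isometric and carries $e_Z$ to $e_{Z\times_UU'}$ for $Z\in D(U)$. So we need only show that if the restriction $x'$ of $x$ is within $\frac12$ of $e_{Z'}$ with $Z'\in D(U')$, then $Z'$ is restricted from $D(U)$. Now $Z'$ is the only coordinate at which $x'$ exceeds $\frac12$, and $x'$ is constant on the fibres of $W_{U'}\to W_U$. Hence $\{Z'\}$ is a whole fibre, and \eqref{eq:D} applies.

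Finally, $(S^W\wedge\mu)(t\wedge D_+)$ sends $x\wedge Z$ to $\phi_1(x-e_Z)\wedge Z$. The formula $\phi_s(x-se_Z)\wedge Z$ gives a homotopy from the identity to this map. It is natural in $U$, and it is continuous at infinity because $\|\phi_s(y)\|\geq\|y\|$. Lemma~\ref{lem:duality} with $\mathcal M=\spc_*(V)$ concludes the proof.
\end{proof}

Together with Lemma~\ref{lem:spheres}, this proves Theorem~\ref{thm:A} except for the necessity of the condition on monomorphisms, to which we now turn.

\begin{prop}\label{prop:mono}
There is a spherically invertible presentable $\T$--category in which $\Nm_j$ is not an equivalence for any noninvertible monomorphism $j\colon U\to V$.
\end{prop}
\begin{proof}
Let $\sC(V)\in\CAlg(\PrL)$ be obtained from $\spc_*(V)$ by inverting all $S^W$. For $f\colon V'\to V$, every $W\to V'$ is a summand of $W\times_VV'$. Hence $\sC(V')\simeq\sC(V)\otimes_{\spc_*(V)}\spc_*(V')$. The adjunctions $f_!\dashv f^*$ on pointed presheaves and their base change equivalences are $\spc_*(V)$--linear, so they pass to $\uC$. Thus $\uC$ is a presentable $\T$--category (cf.\ \cite{Cno}), and it is spherically invertible.

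Consider the symmetric monoidal left adjoint
\[\spc_*(V)\to\mathrm{Fun}(\Delta^1,\Sp),\qquad K\mapsto\big(\Si K(V)\to\Si K(U)\big).\]
As $j$ is a monomorphism, $W_U\to W_V$ is a bijection. So this functor inverts all $S^W$ and factors through $\sC(V)$. Now $\Nm_j$ at the unit is the composite $j_!\unit\to\unit\to j_*\unit$. If it were an equivalence, the first map would have a retraction. But its image is $(0\to\mathbb S)\to(\mathbb S\xrightarrow{=}\mathbb S)$, which has none.
\end{proof}

\section{Compact suspension spectra}\label{sec:compact}

We reformulate tameness in \S\ref{sub:tame}, collect facts about Mackey functors in \S\ref{sub:mackey}, and prove the compactness criterion in \S\ref{sub:criterion}. Amalgamation is not assumed in this section.

\subsection{Approximate quotients}\label{sub:tame}

\begin{cons}
For $X\in\F$, let $\T_X\subseteq\T_{/V}$ be the full subcategory on the orbits of the powers $X^n$, $n\geq0$, and let $\F_X\subseteq\F$ consist of their finite coproducts. By Lemma~\ref{lem:orbits}, $\F_X$ is closed under finite limits. Letting $X$ run through the finite sets of isomorphism classes of orbits exhibits $\F$ as the filtered union of the $\F_X$.

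For $\Gamma\leq\Aut(U)$, let $U/_X\Gamma$ be the orbit of $X^{\Hom(U,X)^\Gamma}$ through which the tautological map from $U$ factors. Since $U\to U/_X\Gamma$ is an epimorphism,
\begin{equation}\label{eq:quotient}
\Hom(U/_X\Gamma,Y)\cong\Hom(U,Y)^\Gamma\qquad\text{for all }Y\in\F_X.
\end{equation}
For trivial $\Gamma$ we write $c_XU$, so that $c_X$ is left adjoint to $\T_X\subseteq\T_{/V}$. Each $Z\in\T_X$ is isomorphic to $c_XZ$, an orbit of $X^m$ with $m\leq|X_Z|$. Hence \textit{if $\T$ has finite degree, then $\T_X$ has finitely many isomorphism classes.}
\end{cons}

\begin{lem}\label{lem:witness}
Let $K$ be a presheaf of finite sets on $\T_{/V}$. Then $X$ is a witness for $K$ if and only if $K$ descends along $U\to U/_X\Gamma$ for all $U$ and all $\Gamma\leq\Aut(U)$ of order one or a prime.
\end{lem}
\begin{proof}
Necessity follows from \eqref{eq:quotient}. For sufficiency, we first extend the hypothesis to all cyclic $\Gamma$ by induction on the order. Let $N<\Gamma$ have prime index. Then $\Gamma$ acts on $U_1=U/_XN$ through a group $\bar\Gamma$ of order one or a prime, and $U_1/_X\bar\Gamma\cong U/_X\Gamma$ by \eqref{eq:quotient}. Hence $K(U/_X\Gamma)\cong K(U_1)^\Gamma\cong K(U)^\Gamma$.

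Now if $X$ descends along a cyclic pair $(U\to U',\Gamma)$, then $c_XU'\cong U/_X\Gamma$ under $U$. So $K(U')\cong K(c_XU')\cong K(U)^\Gamma$.
\end{proof}

\subsection{Mackey functors}\label{sub:mackey}

\begin{recollect}\label{rec:mackey}
The fibre $\Sp(V)$ of $\uSp$ is the category $\Mack(\F)$ of spectral Mackey functors with Day convolution. Moreover, $\uSp$ is an idempotent algebra in presentable $\T$--categories whose modules are the $\T$--stable ones. See \cite{Nar16,Nar17,CLL,BHK} and \cite[Prop.~2.2.19]{Hil}. We use the following consequences of the description by spans.
\begin{enumerate}
\item The objects $\Si_+U$ are self--dual compact generators, and the unit is compact. So compact and dualisable objects agree, and they are preserved by induction along maps of orbits.
\item A functor $F\colon\F\to\F'$ between categories of this kind which preserves finite limits and finite coproducts induces a symmetric monoidal left adjoint $\Mack(\F)\to\Mack(\F')$. Under $\Si_+$, it is compatible with the colimit preserving extension of $F$ to presheaves.
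\item The functor $\Hom(U,-)\colon\F\to\Fin$ thus induces the geometric fixed points $\Phi^U\colon\Sp(V)\to\Sp$, and $\Phi^U\Si K\simeq\Si K(U)$.
\item The span category of $\F$ is the filtered union of those of the $\F_X$. So every compact object of $\Sp(V)$ is the image of a compact object of some $\Mack(\F_X)$.
\item The ring $\pi_0\mathrm{End}(\unit)$ is the Grothendieck ring of $\F$, on which $\Phi^U$ induces the mark $X\mapsto|\Hom(U,X)|$. The marks are jointly injective: evaluate a nonzero combination of orbits at a maximal orbit occurring in it.
\end{enumerate}
\end{recollect}

\begin{lem}\label{lem:conservative}
Suppose $\T$ has finite degree. If $E\in\Sp(V)$ is compact and $\Phi^UE\simeq0$ for all $U$, then $E\simeq0$.
\end{lem}
\begin{proof}
By (4) above we may assume that $\T_{/V}$ has finitely many isomorphism classes. If $E\not\simeq0$, pass to the slice over a minimal orbit on which the Mackey functor $E$ is nonzero. We may then assume that $E$ vanishes on all nonterminal orbits and that $E(V)\not\simeq0$. So $E\simeq\widetilde E\wedge E$, where $\widetilde E$ is the pointed presheaf with value $S^0$ at $V$ and trivial values elsewhere.

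It remains to see that the natural map $(\widetilde E\wedge E)(V)\to\Phi^VE$ is an equivalence, which we may check on the generators $E=\Si_+U$. Both sides vanish unless $U=V$. For $U=V$, use the splitting $(\Si K)(V)\simeq\bigoplus_Z\Si K(Z)_{h\Aut(Z)}$. It holds for representables by the Barratt--Priddy--Quillen theorem, and hence in general. For $K=\widetilde E$ it shows that both sides are $\mathbb S$, generated by the unit.
\end{proof}

\subsection{The compactness criterion}\label{sub:criterion}

We first extract the constraints that compactness places on a presheaf.

\begin{prop}\label{prop:smith}
Let $K$ be a presheaf of finite pointed simplicial sets on $\T_{/V}$ such that $\Si K$ is compact.
\begin{enumerate}
\item The homology of $K(U)$ vanishes above a degree independent of $U$.
\item There is an $X\in\F$ such that, for all $U$, all primes $p$ and all $\Gamma\leq\Aut(U)$ of order $1$ or $p$, the map $K(U/_X\Gamma)\to K(U)^\Gamma$ is an $\mathbb F_p$--homology isomorphism.
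\end{enumerate}
\end{prop}
\begin{proof}
The objects $E$ for which $H_*(\Phi^UE)$ lies in a bounded range independent of $U$ form a thick subcategory containing the generators. This proves (1).

For (2), choose $X$ so large that $\Si K$ comes from $\Mack(\F_X)$. The functors $\Hom(U,-)$ and $\Hom(c_XU,-)$ agree on $\F_X$, so $K(U)$ and $K(c_XU)$ have abstractly isomorphic homology. Next, $K$ is the filtered colimit of the presheaves $K\circ c_X$. After enlarging $X$, compactness therefore gives a section of $\Si(K\circ c_X)\to\Si K$. So $H_*K(c_XU)\to H_*K(U)$ is a surjection between isomorphic finitely generated abelian groups, and hence an isomorphism. This settles the case of trivial $\Gamma$.

Let $\Gamma$ have order $p$, and view $\Hom(U,-)$ as a functor to finite $\Gamma$--sets. Its extension to presheaves sends $K$ to a genuine $\Gamma$--space $J$ with underlying space $K(U)$ and fixed points $\colim_{X'}K(U/_{X'}\Gamma)$. Indeed, these formulas preserve colimits and are correct on representables. By Recollections~\ref{rec:mackey}(2), $\Si J$ is a compact genuine $\Gamma$--spectrum.

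Give $J_0=K(U/_X\Gamma)$ the trivial action. Since $c_X(U/_{X'}\Gamma)\cong U/_X\Gamma$ for $X'\supseteq X$, the case already settled shows that $J_0\to J$ is a homology isomorphism on fixed points. The suspension spectrum of its cofibre is thus compact and has trivial geometric $\Gamma$--fixed points. It therefore lies in the localising subcategory generated by $\Si_+\Gamma$, and by compactness in the thick subcategory generated by it. In particular its Borel homology is bounded.

This is the reduced Borel homology of the mapping cone $M$ of $J_0\to K(U)$, which is a finite $\Gamma$--CW complex. In high degrees, and with $\mathbb F_p$--coefficients, it agrees with $\widetilde H_*(M^\Gamma)\otimes H_*(B\Gamma)$, because $\Gamma$ acts freely away from $M^\Gamma$. Hence $M^\Gamma$ is $\mathbb F_p$--acyclic. As $M^\Gamma$ is the mapping cone of $J_0\to K(U)^\Gamma$, we are done.
\end{proof}

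The converse rests on the following counting argument. We write $\Hom_K$ for maps in the category $\T_{/K}$ of orbits equipped with a map to $K$.

\begin{lem}[Integral weightings]\label{lem:weighting}
Suppose $\T$ has finite degree and $K$ is tame with witness $X$. Let $I$ be the finite set of isomorphism classes in $(\T_X)_{/K}$. Then there are integers $(a_Z)_{Z\in I}$ such that
\begin{equation}\label{eq:weighting}
\sum_{Z\in I}a_Z\,|\Hom_K(U,Z)|=1\qquad\text{for all }U\in\T_{/K}.
\end{equation}
\end{lem}
\begin{proof}
The matrix $(|\Hom_K(U,Z)|)_{U,Z\in I}$ is triangular with nonzero diagonal. So there are rational numbers $a_Z$ satisfying \eqref{eq:weighting} for $U\in I$.

Let $U\in\T_{/K}$ and let $\Gamma\leq\Aut_K(U)$ be cyclic. By tameness, $U\to K$ factors uniquely through $U/_X\Gamma$. Together with \eqref{eq:quotient}, this gives $\Hom_K(U/_X\Gamma,Z)\cong\Hom_K(U,Z)^\Gamma$ for $Z\in I$. Since $U/_X\Gamma$ lies in $I$, we obtain
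\[\sum_{Z\in I}a_Z\,|\Hom_K(U,Z)^\Gamma|=1.\]
Trivial $\Gamma$ gives \eqref{eq:weighting} in general. Now take $\Gamma=\langle g\rangle$ and average over $g\in\Aut_K(U)$. Burnside's lemma yields
\[\sum_{Z\in I}a_Z\,|\Hom_K(U,Z)/\Aut_K(U)|=1.\]
For $U\in I$, this is a triangular system with integer coefficients and ones on the diagonal. Hence the $a_Z$ are integers.
\end{proof}

\begin{thm}\label{thm:compact}
Suppose $\T$ has finite degree. A presheaf of finite sets $K$ on $\T_{/V}$ is tame if and only if $\Si_+K\in\Sp(V)$ is compact.
\end{thm}
\begin{proof}
If $\Si_+K$ is compact, then $K$ is tame by Proposition~\ref{prop:smith}(2) and Lemma~\ref{lem:witness}. Conversely, let $K$ be tame, and choose $X$, $I$ and $a_Z$ as in Lemma~\ref{lem:weighting}. We first argue under the extra assumption
\begin{equation}\label{eq:extra}
\Si_+(Z\times_KU)\in\Sp(U)\text{ is compact for all }Z\in I\text{ and }U\in\T_{/K}.
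\end{equation}
Consider $\Sp(K)=\lim_{U\to K}\Sp(U)$. For $p_Z\colon Z\to K$ in $I$, put $E_Z=p_{Z!}\unit$. Its restriction to $U$ is $\Si_+(Z\times_KU)$, so $E_Z$ is dualisable by \eqref{eq:extra} and \cite[Prop.~4.6.1.11]{HA}. Let $\dim E_Z\colon\unit\to E_Z\otimes E_Z^\vee\to\unit$ be its dimension.

The restriction of $\dim E_Z$ to $U$ has mark $|\Hom_K(U',Z)|$ at $U'\to U$. By \eqref{eq:weighting} and injectivity of marks, $\sum_Za_Z\dim E_Z$ restricts to the identity on every $U$, and is therefore an equivalence. Thus $\unit\in\Sp(K)$ is a retract of
\[\bigoplus_{Z\in I}E_Z\otimes E_Z^\vee\simeq\bigoplus_{Z\in I}p_{Z!}p_Z^*E_Z^\vee .\]
Now apply the left adjoint of restriction along $K\to V$. It exhibits $\Si_+K$ as a retract of a finite sum of objects induced from the compact objects $p_Z^*E_Z^\vee\in\Sp(Z)$. So $\Si_+K$ is compact.

It remains to verify \eqref{eq:extra}. If $K$ has injective restriction maps, then $Z\times_KU$ is a summand of $Z\times U$ and \eqref{eq:extra} is clear. So the theorem holds for such $K$, over every orbit. In general, $Z\times_KU$ is a subpresheaf of $Z\times U$ on $\T_{/U}$, and so it has injective restriction maps by Lemma~\ref{lem:orbits}. It is tame with witness $X\times U$, since $Z$ and $K$ descend whenever $X$ does and descent is preserved by pullbacks. Hence \eqref{eq:extra} follows from the case just treated.
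\end{proof}

\section{Stability and norms}\label{sec:stability}

We decide when the spheres are invertible in $\uSp$ in \S\ref{sub:invertible}, and when $\uSp$ admits norms in \S\ref{sub:norms}. In \S\ref{sub:galois} we translate these conditions into group theory, and \S\ref{sub:examples} contains the examples.

\subsection{Invertibility of the spheres}\label{sub:invertible}

Write $S^1_\bullet=\Delta^1/\partial\Delta^1$ for the simplicial circle, so that $S^1_n\cong\mathbf n_+$.

\begin{lem}\label{lem:invertible}
Suppose $\T$ has finite degree, and let $W\in\F$. Let $E_\bullet$ be a simplicial object of $\Sp(V)$ with compact terms such that $\Phi^UE_\bullet\simeq\Si(S^1_\bullet)^{\wedge W_U}$ for all $U$. Then $|E_\bullet|$ is invertible.
\end{lem}
\begin{proof}
The $n$--th layer of the skeletal filtration of $|E_\bullet|$ is a shift of the cofibre of the $n$--th latching map, and so it is compact. Its $U$--geometric fixed points are a sum of spheres indexed by the nondegenerate $n$--simplices of $(S^1_\bullet)^{\wedge W_U}$ other than the basepoint. There are none for $n>|W_U|$. By Lemma~\ref{lem:conservative}, the layers vanish for $n>\max_U|W_U|$.

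Hence $|E_\bullet|$ is compact, and so dualisable. Each $\Phi^U|E_\bullet|$ is a sphere, so the cofibre of the evaluation map is compact with trivial geometric fixed points. It vanishes by Lemma~\ref{lem:conservative}.
\end{proof}

\begin{thm}\label{thm:spheres}
Suppose $\T$ has amalgamation. The following are equivalent:
\begin{enumerate}
\item every presentable $\T$--stable category is spherically invertible;
\item $\Si S^W\in\Sp(V)$ is invertible for all $w\colon W\to V$;
\item $\T$ has finite degree and $w_*\mathbf 2$ is tame for all $w\colon W\to V$.
\end{enumerate}
\end{thm}
\begin{proof}
Since presentable $\T$--stable categories are the $\uSp$--modules, (1) and (2) are equivalent by Lemma~\ref{lem:spheres}. For the rest, note that $S^W$ is the realisation of the presheaf $K(U)=(S^1_\bullet)^{\wedge W_U}$, whose $n$--simplices are $(w_*\mathbf n)_+$. Note also that $w_*\mathbf 2$ descends along a cyclic pair if and only if
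\begin{equation}\label{eq:orbitsets}
W_U/\Gamma\longrightarrow W_{U'}
\end{equation}
is a bijection, in which case all $w_*\mathbf n$ descend.

Assume (2), and apply Proposition~\ref{prop:smith} to $K$. Part (1) shows that $|W_U|$ is bounded. In part (2), with $U'=U/_X\Gamma$, the source and target are spheres of dimensions $|W_{U'}|$ and $|W_U/\Gamma|$. These numbers therefore agree. As \eqref{eq:orbitsets} is surjective by amalgamation, it is bijective. So $w_*\mathbf 2$ is tame by Lemma~\ref{lem:witness}.

Assume (3). Then all $\Si_+w_*\mathbf n$ are compact by Theorem~\ref{thm:compact}, and Lemma~\ref{lem:invertible} gives (2).
\end{proof}

\subsection{Existence of norms}\label{sub:norms}

In this subsection $\T$ is an arbitrary atomic orbital category. Recall that a functor $w_*\uC\to\uD$ is \textit{distributive} if, after any base change, it sends the cocone $(w_*\underline K)^\triangleright\to w_*(\underline K^\triangleright)\to w_*\uC$ induced by a colimit cocone to a colimit cocone. Such a functor preserves geometric realisations, since the diagonal $\Delta^{\mathrm{op}}\to w_*\Delta^{\mathrm{op}}$ is fibrewise cofinal.

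\begin{recollect}\label{rec:HJS}
We use the following results of Hilman, Juran and Stewart \cite[Thms.~A and~B, \S3]{HJS}.
\begin{enumerate}
\item The categories $\PrL_V$ of presentable $\T_{/V}$--categories, with the tensor product of \cite{MW}, form a normed category. The norm $w_\otimes\uC$ is the target of the universal distributive functor out of $w_*\uC$. Thus a normed algebra in it is a presentable $\T$--category with distributive norms.
\item The functors $w_\otimes\colon\PrL_W\to\PrL_V$ are themselves distributive.
\item For small $\uA$, there is a natural equivalence $w_\otimes\PSh(\uA)\simeq\PSh(w_*\uA)$, compatible with tensor products. For $\uA=\ast$, the universal distributive functor $w_*\uS\to\uS$ is the dependent product.
\end{enumerate}
\end{recollect}

\begin{cons}[Adjoining duals and inverses]
Among small symmetric monoidal categories, those in which every object is dualisable, respectively invertible, are closed under limits and filtered colimits. They therefore form a reflective subcategory \cite{RS}. Let $L$ denote either of the two reflections, $L_{\mathrm{dual}}$ or $L_{\mathrm{inv}}$. Since finite products of symmetric monoidal categories are also coproducts, $L$ preserves finite products.

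Let $\uC\in\CAlg(\PrL_W)$, and let $\uA\to\uC$ be a fibrewise symmetric monoidal functor with small source. Applying $L$ fibrewise, set
\[\uC[L\uA]=\uC\otimes_{\PSh(\uA)}\PSh(L\uA).\]
An algebra map $\uC\to\uD$ extends over $\uC[L\uA]$ if and only if it sends the objects of $\uA$ to dualisable, respectively invertible, objects. The extension is then unique.

The functor $w_\otimes$ is symmetric monoidal and preserves geometric realisations, so it preserves relative tensor products. Moreover $w_*L\uA\simeq Lw_*\uA$, since $w_*$ is fibrewise a finite product. Hence Recollections~\ref{rec:HJS}(3) gives
\begin{equation}\label{eq:normlocal}
w_\otimes\big(\uC[L\uA]\big)\simeq(w_\otimes\uC)[Lw_*\uA].
\end{equation}
\end{cons}

Fix an orbit $W$ and work over $\T_{/W}$. Let $\uR=\uS[L_{\mathrm{dual}}\underline{\Fin}]$ be obtained by making the finite $\T$--sets dualisable. It is pointed by Corollary~\ref{cor:dualisable}. Let $\underline{\mathcal B}$ be constant at the free symmetric monoidal category on one object, mapping to $\uR$ by the object $\Sigma\unit$.

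\begin{lem}\label{lem:presentation}
There is an equivalence $\uR[L_{\mathrm{inv}}\underline{\mathcal B}]\simeq W^*\uSp$ in $\CAlg(\PrL_W)$.
\end{lem}
\begin{proof}
The left side is initial among algebras which are fibrewise stable and in which finite $\T$--sets are dualisable. By Corollary~\ref{cor:dualisable}, such algebras are $\T_{/W}$--stable. The initial $\T_{/W}$--stable algebra $W^*\uSp$ is one of them, so it is also initial among them.
\end{proof}

\begin{prop}\label{prop:absorb}
Suppose $\T$ has finite degree and all dependent products of finite $\T$--sets are tame. Then for every $w\colon W\to V$ in $\T$ there is a map $w_\otimes W^*\uSp\to V^*\uSp$ in $\CAlg(\PrL_V)$.
\end{prop}
\begin{proof}
By \eqref{eq:normlocal}, $w_\otimes\uR$ is obtained from $\uS$ by making dualisable the dependent products of finite $\T$--sets along the base changes of $w$. Their suspension spectra are dualisable by Theorem~\ref{thm:compact}. So we obtain an algebra map $w_\otimes\uR\to V^*\uSp$. Let $N\colon w_*\uR\to V^*\uSp$ be the corresponding distributive symmetric monoidal functor. Its restriction to $w_*\uS$ is $\Si_+w_*$. Over $U$ it is a functor $N_U\colon\prod_{Z\in W_U}\mathcal R(Z)\to\Sp(U)$.

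By \eqref{eq:normlocal} and Lemma~\ref{lem:presentation}, it remains to show that $N_U$ sends each tuple with one entry $\Sigma\unit$ and all other entries $\unit$ to an invertible object. The tensor product of these objects is the restriction of $N_V(\Sigma\unit)$ to $U$. So it suffices to show that $N_V(\Sigma\unit)$ is invertible.

We have $N_V(\Sigma\unit)\simeq|E_\bullet|$ for $E_\bullet=N_V(S^1_\bullet\wedge\unit)$, and $E_n\simeq\Si_+w_*\mathbf n$ is compact. For $Z\in W_U$, define $F_Z\colon\Fin_*\to\Sp$ by applying $\Phi^UN_U$ to the tuple with entry $(-)\wedge\unit$ at $Z$ and $\unit$ elsewhere. As $\Phi^UN_U$ is symmetric monoidal,
\[\Phi^UE_\bullet\simeq\bigotimes_{Z\in W_U}F_Z(S^1_\bullet).\]
The restriction of $F_Z$ along $(-)_+\colon\Fin\to\Fin_*$ is $\Si_+$, because the dependent product of a constant set along $Z\to U$ has that set as its value at $U$. So $F_Z$ preserves finite coproducts and sends $S^0$ to $\mathbb S$. Since $\Fin_*$ is the free pointed category with finite coproducts on one object, $F_Z\simeq\Si$. Now Lemma~\ref{lem:invertible} applies.
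\end{proof}

We can now prove Theorem~\ref{thm:B}.

\begin{thm}\label{thm:norms}
The $\T$--category $\uSp$ admits norms if and only if $\T$ has finite degree and $w_*Y$ is tame for all $Y\to W\xrightarrow{w}V$ in $\Fin_\T$.
\end{thm}
\begin{proof}
Suppose $\uSp$ admits norms. The underlying tensor product is the usual one, by idempotence of $\uSp$. For a presheaf $K$ over $W$, distributivity gives $w_\otimes\Si_+K\simeq\Si_+w_*K$. Norms are symmetric monoidal, so $\Si_+w_*K$ is compact whenever $\Si_+K$ is. For $K=S^1$, the space $(w_*K)(U)$ is a torus of dimension $|W_U|$, so $\T$ has finite degree by Proposition~\ref{prop:smith}(1). For $K=Y$, Theorem~\ref{thm:compact} shows that $w_*Y$ is tame.

Conversely, assume the two conditions, and consider the localisations $\uSp\otimes-$ of the categories $\PrL_V$. They are compatible with restrictions and tensor products. Let $w$ be a map in $\T$. The algebra $w_\otimes\uSp$ is idempotent, and $\uSp$ is a module over it by Proposition~\ref{prop:absorb}. So for any morphism $f$ in $\PrL_W$ we have
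\[\uSp\otimes w_\otimes f\simeq\uSp\otimes w_\otimes\uSp\otimes w_\otimes f\simeq\uSp\otimes w_\otimes(\uSp\otimes f).\]
Hence $w_\otimes$ also preserves local equivalences.

Consider the cocartesian fibration over $\mathrm{Span}(\Fin_\T)$ classified by $\PrL$. By the usual criterion for compatible localisations \cite[Prop.~D.7]{BH}, the fibrewise local objects span a cocartesian fibration, and the localisation preserves cocartesian edges. Applying the localisation to the unit section gives a section of the original fibration with values $V^*\uSp$. It is cocartesian over the restriction maps, since these preserve local objects. This is a normed algebra structure on $\uSp$, as required.
\end{proof}

\begin{rmk}
Without amalgamation, the construction cannot pass through norms on pointed $\T$--spaces, because these do not exist. Indeed, if $W\times_VU=\varnothing$ for orbits $W$ and $U$, then $w_\otimes(0)$ would be a retract of $S^0$ restricting to $0$ over $W$ and to $S^0$ over $U$. But $S^0\in\spc_*(V)$ has no nontrivial retracts. Nevertheless $\uSp$ may admit norms, as in Example~\ref{ex:posets}.
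\end{rmk}

\subsection{The classification}\label{sub:galois}

The first step is Grothendieck's construction of a fibre functor \cite[Exp.~V]{SGA1}. See \cite{HS} for related results in infinite degree.

\begin{prop}\label{prop:galois}
Suppose $\T$ has amalgamation and finite degree, and that its monomorphisms are equivalences. Then $\T_{/V}\simeq\mathcal O_{G,\sH}$ for a profinite group $G$ and a set $\sH$ which satisfies \textup{(H1)} and has a member inside every open subgroup.
\end{prop}
\begin{proof}
Any two objects of $\T_X$ receive maps from a third, and there are finitely many up to isomorphism. So $\T_X$ has an object $\Omega_X$ mapping to all others, and every map to $\Omega_X$ in $\T_X$ is invertible. For $Y\in\F_X$, the product $Y\times\Omega_X$ is thus a sum of copies of $\Omega_X$. Hence every map of orbits $U\to\Omega_X$ induces a bijection
\begin{equation}\label{eq:split}
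\Hom(\Omega_X,Y)\cong\Hom(U,Y).
\end{equation}
We choose maps $\Omega_{X'}\to\Omega_X$ for $X\subseteq X'$, compatibly with composition. For finitely many indices this is done by choosing maps out of a common $\Omega_{X''}$ and using \eqref{eq:split}. The general case follows by Tychonoff's theorem, since all morphism sets are finite.

The functor $F(Y)=\colim_X\Hom(\Omega_X,Y)$ takes values in finite sets and preserves finite limits and coproducts. By \eqref{eq:split}, automorphisms of $\Omega_{X'}$ descend uniquely to $\Omega_X$, and $G=\lim_X\Aut(\Omega_X)^{\mathrm{op}}$ acts continuously on $F$. Two maps from $\Omega_X$ to an orbit of $\T_X$ differ by an automorphism, because their pullback is nonempty. It follows that the transition maps defining $G$ are surjective, and that $G$ acts transitively on each $F(U)$. So $F$ identifies the summands of $Y$ with the $G$--subsets of $F(Y)$.

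As equalisers are summands, $F$ is faithful. The graph of a $G$--map $F(U)\to F(U')$ is $F(Z)$ for an orbit $Z$ of $U\times U'$. The complement of the diagonal in $Z\times_UZ$ is sent to the empty set, so $Z\to U$ is a monomorphism and hence invertible. Thus $F$ is fully faithful. Take $\sH$ to be the set of stabilisers occurring in its image. It satisfies (H1) since $F$ preserves finite products, and it contains the kernels of the projections $G\to\Aut(\Omega_X)^{\mathrm{op}}$.
\end{proof}

Conversely, for any such $(G,\sH)$, pullbacks of finite $\mathcal O_{G,\sH}$--sets are computed in $G$--sets. So $\mathcal O_{G,\sH}$ is atomic orbital and satisfies the hypotheses of the proposition.

\begin{lem}\label{lem:admissible}
Let $\T_{/V}=\mathcal O_{G,\sH}$ be as in Proposition~\ref{prop:galois}. If $w_*\mathbf 2$ is tame for all $w\colon W\to V$, then $\sH$ is admissible. If $\sH$ is admissible, then $w_*Y$ is tame for all $Y\to W\to V$.
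\end{lem}
\begin{proof}
The presheaf $w_*Y$ sends $G/H$ to $M^H$, where $M$ is the finite $G$--set of sections of $Y\to W$. Up to isomorphism, a cyclic pair is a projection $G/H\to G/H'$ together with a subgroup $H\trianglelefteq P\leq H'$ such that $P/H$ is cyclic. Descent along it means that $M^{H'}=M^P$.

For the first claim, let $L\leq G$ be open. Choose $N\in\sH$ inside $L$, put $W=G/N$, and let $X$ be a witness for $w_*\mathbf 2$. Suppose $H\trianglelefteq P\leq L$ with $H\in\sH$ and $P/H$ cyclic. Let $\bar P\geq P$ be the pointwise stabiliser of $X^P$. It lies in $\sH$ by (H1), and $X^{\bar P}=X^P$. By tameness, every $P$--invariant subset of $W$ is $\bar P$--invariant. The subset $L/N$ has stabiliser $L$, so $\bar P\leq L$. Taking $L=P$ proves (H2). Taking $P=H$ proves (H3), since only finitely many subgroups are pointwise stabilisers of subsets of $X$.

For the second claim, let $X$ be the sum of the orbits $G/H_0$, where $H_0$ runs through the maximal members of $\sH$ inside the stabilisers $G_m$, $m\in M$. This is a finite sum by (H3). Consider a cyclic pair with $X^{H'}=X^P$, and let $m\in M^P$. By (H2) we have $P\in\sH$, so $P\leq H_0\leq G_m$ for one of these $H_0$. Then $eH_0\in X^P=X^{H'}$, whence $H'\leq H_0\leq G_m$. So $M^{H'}=M^P$.
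\end{proof}

\begin{thm}\label{thm:classification}
If $\T$ has amalgamation, the three conditions of Theorem~\ref{thm:C} are equivalent.
\end{thm}
\begin{proof}
Assume (1). The monomorphisms of $\T$ are equivalences by Proposition~\ref{prop:mono}. By Theorem~\ref{thm:spheres}, $\T$ has finite degree and all $w_*\mathbf 2$ are tame. So (3) follows from Proposition~\ref{prop:galois} and Lemma~\ref{lem:admissible}.

Assume (3). Then $\T$ has finite degree and its monomorphisms are equivalences, as both can be checked on slices. All $w_*Y$ are tame by Lemma~\ref{lem:admissible}, so (2) follows from Theorem~\ref{thm:norms}.

Assume (2). By Theorems~\ref{thm:norms} and~\ref{thm:spheres}, every presentable $\T$--stable category is spherically invertible. Conversely, a spherically invertible presentable category is fibrewise stable because $S^V=S^1$, and it is $\T$--semiadditive by Theorem~\ref{thm:wirthmuller}. This proves (1).
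\end{proof}

\subsection{Examples}\label{sub:examples}

\begin{example}[Two objects]
Let $G=C_4$ and $\sH=\{e,C_4\}$. Then $\T=\mathcal O_{G,\sH}$ is locally short, but (H2) fails. By Lemma~\ref{lem:admissible} and Theorems~\ref{thm:spheres} and~\ref{thm:norms}, $\uSp$ is not spherically invertible and does not admit norms. The second fact can be seen by hand. For $w\colon G/e\to G/G$, the dimension of $w_\otimes(\unit\oplus\unit)\simeq\Si_+w_*\mathbf 2$ would have marks $2$ and $16$. But the two marks of any finite $\T$--set are congruent modulo $4$.
\end{example}

\begin{example}[Surjections]
The category $\Epi$ has amalgamation and no noninvertible monomorphisms, so spherical invertibility implies semiadditivity over it. It does not have finite degree, so the spheres are not invertible in $\uSp$ and there are no norms.

For $\Epi_d$, take $w\colon\mathbf d\to\mathbf 1$ and let $\Gamma$ be generated by a $d$--cycle. Every finite $\Epi_d$--set descends along $(w,\Gamma)$. For $W=U=\mathbf d$, the set $W_U$ consists of the $d!$ graphs of bijections. So \eqref{eq:orbitsets} maps a set with $(d-1)!$ elements to a point. Hence $w_*\mathbf 2$ is not tame when $d\geq3$, and there are no norms.
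\end{example}

\begin{example}[A nonsolvable group]
The set $\sH$ of all subgroups of $\Sigma_5$ other than $A_5$ is admissible. So over $\mathcal O_{\Sigma_5,\sH}$ norms exist and stability agrees with spherical invertibility, although this category is not the orbit category of a group.
\end{example}

\begin{example}[Finite posets]\label{ex:posets}
If $\T$ is a finite orbital poset, then every presheaf of finite sets is tame, with the sum of all orbits as a witness. So $\uSp$ admits norms. This includes the poset $\{a<1>b\}$, which does not have amalgamation.
\end{example}

\begin{example}[A monomorphism]\label{ex:interval}
Let $\T=\Delta^1$, with nonidentity map $j$, and let $\sC(V)=\mathrm{Fun}(\T_{/V}^{\mathrm{op}},\Sp)$. All the spheres $S^W$ are constant, so $\uC$ is spherically invertible. But $j_!E=(0\to E)$ and $j_*E=(E\xrightarrow{=}E)$, so $\uC$ is not $\T$--semiadditive. The step of \cite{HL} which requires an extra hypothesis here is the factorisation of the singleton inclusion through the punctured cube: for a monomorphism, the singleton is the final vertex.
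\end{example}

\end{document}
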